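\documentclass[11pt]{article}

\usepackage[english]{babel}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\title{Enlargement of (fibered) derivators\\ from telescopic posets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{SATZ}{Theorem}[section]
\newtheorem{LEMMA}[SATZ]{Lemma}
\newtheorem{DEF}[SATZ]{Definition}
\newtheorem{PROP}[SATZ]{Proposition}
\newtheorem{KOR}[SATZ]{Corollary}
\newtheorem{BEM}[SATZ]{Remark}

\newtheoremstyle{bare}{}{}{\normalfont}{}{\bfseries}{}{0em}{\thmnumber{#2}. }
\theoremstyle{bare}
\newtheorem{PAR}[SATZ]{}

\newcommand{\BB}{\mathbb{B}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\SSS}{\mathbb{S}}
\newcommand{\N}{\mathbb{N}_0}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CP}{\mathbb{CP}^\infty}

\DeclareMathOperator{\id}{id}
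\DeclareMathOperator{\op}{op}
\DeclareMathOperator{\cart}{cart}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\Cat}{Cat}
\DeclareMathOperator{\Dia}{Dia}
\DeclareMathOperator{\Pos}{Pos}
\DeclareMathOperator{\Posfd}{Posfd}
\DeclareMathOperator{\Dirpos}{Dirpos}
\DeclareMathOperator{\Invpos}{Invpos}
\DeclareMathOperator{\Tel}{Tel}
\DeclareMathOperator{\Sp}{Sp}

\begin{document}

\maketitle

\section*{Abstract}

We show that the 2-category of derivators on all small categories is biequivalent to the one on a class of posets \emph{without infinite chains}, in which the height may grow at any prescribed unbounded rate. The same holds for left, right and two-sided fibered multiderivators. This sharpens a theorem of H\"ormann, which needs all directed and all inverse posets. It follows that, on a diagram category which is stable under opposites and Grothendieck fibrations and contains an infinite discrete category, the theory of derivators depends only on one cardinal. The growth of the height cannot be dispensed with: a derivator on posets of finite height may have no enlargement, and it may have several.

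\section{Introduction}

Let $\DD$ be a derivator defined on the 2-category $\Pos$ of posets. H\"ormann proved in \cite[Corollaries 1.2--1.4]{Hor17} that $\DD$ extends to the 2-category $\Cat$ of all small categories, uniquely up to equivalence, and that the same is true of fibered multiderivators. His method uses the inverse posets ($\Invpos$) to produce left Kan extensions and the directed posets ($\Dirpos$) to produce right Kan extensions. For a two-sided derivator it therefore starts from a domain containing the \emph{union} of these classes. We show that a small part of their \emph{intersection} is enough.

The height of a poset is the supremum of the lengths $h$ of its chains $a_0<\dots<a_h$. Let $Z$ be the infinite zigzag
\[ 0 \prec 1 \succ 2 \prec 3 \succ 4 \prec \cdots \]
and let $Z_n=\{0,\dots,2n\}$. Let $g:\N\to\N$ be a non-decreasing function. We call a poset $P$ {\bf $g$-telescopic} if there are a monotone map $\rho:P\to Z$ and a constant $c$ such that $\rho^{-1}(Z_n)$ has height at most $c\,(g(n)+1)$ for all $n$. These posets form a diagram category $\Tel^g$. If $g$ is bounded, it is the category $\Posfd$ of posets of finite height. A subscript $\kappa$ restricts a class of categories to those with fewer than $\kappa$ morphisms, and $\kappa=\infty$ means no restriction.

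\begin{SATZ}[Theorem~\ref{MAIN}]\label{INTROMAIN}
Let $g$ be unbounded, let $\kappa$ be an uncountable cardinal or $\infty$, and let
\[ \Tel^g_\kappa\subset\Dia'\subset\Dia\subset\Cat_\kappa \]
be diagram categories. Let $\SSS$ be a pre-multiderivator with domain $\Dia$ satisfying (Der1--2). Then restriction from $\Dia$ to $\Dia'$ is a biequivalence between the 2-categories of left fibered multiderivators over $\SSS$. The same holds for right fibered, and for left and right fibered multiderivators.
\end{SATZ}

\begin{KOR}
Let $\DD\to\SSS$ be a left, a right, or a left and right fibered multiderivator whose domain contains $\Invpos\cap\Dirpos$. Suppose that $\SSS$ is defined on $\Cat$ and satisfies (Der1--2) there. Then $\DD$ has an enlargement of the same kind to $\Cat$, unique up to equivalence.
\end{KOR}
\begin{proof}
Telescopic posets are both directed and inverse by Lemma~\ref{LEMMATEL}.
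\end{proof}

This contains the three corollaries of \cite{Hor17} quoted above. It also applies to left derivators on $\Dirpos$ and to right derivators on $\Invpos$, and it does not need the axiom (FDer0) of the opposite side, which is assumed there.\footnote{In the purely right case we include $0$-ary morphisms in (FDer5 right), see~\ref{AXIOMS}. This is automatic under the assumptions of \cite{Hor17}.}

Call a diagram category {\bf closed} if it contains the finite posets, is stable under opposites, and contains the total category of every Grothendieck fibration whose base and fibers it contains (cf.\ \cite{CN08,Gro13}). Let $\kappa(\Dia)$ be the least cardinality of a discrete category which is not in $\Dia$, or $\infty$ if there is none. For closed diagram categories containing an infinite discrete category the enlargement problem has a complete answer.

\begin{SATZ}[Theorem~\ref{CLASSIFICATION}]
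Let $\Dia'\subset\Dia$ be closed diagram categories with $\kappa(\Dia)>\aleph_0$. Restriction of derivators from $\Dia$ to $\Dia'$ is a biequivalence if and only if $\kappa(\Dia')=\kappa(\Dia)$. In particular, restriction from $\Cat$ to $\Dia'$ is a biequivalence if and only if $\Dia'$ contains all discrete categories.
\end{SATZ}

It is natural to ask whether Theorem~\ref{INTROMAIN} holds for bounded $g$ as well. Finite-dimensional diagrams are, for instance, the setting of Franke \cite{Fra96}. The answer is negative. As in \cite{Hor15}, we only require a derivator to turn \emph{finite} coproducts into products. We call it {\bf infinite} if it does so for every non-empty family whose coproduct lies in its domain. We call it {\bf strong} if the functors $\DD(I\times\Delta_1)\to\Fun(\Delta_1,\DD(I))$ are full and essentially surjective.

\begin{SATZ}[Theorem~\ref{FINITEHEIGHT}]\label{INTROFD}
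For stable derivators on $\Posfd$ both the existence and the uniqueness of an enlargement to $\Cat$ fail. Both fail among strong derivators, and both fail among infinite derivators. Among derivators which are strong and infinite, restriction from $\Cat$ to $\Posfd$ is not faithful on 2-morphisms.
\end{SATZ}

For plain (left and right) derivators we thus obtain a sharp threshold.

\begin{KOR}
Restriction of derivators from $\Cat$ to $\Tel^g$ is a biequivalence if and only if $g$ is unbounded. This remains true if one considers only strong derivators, only infinite derivators, or only those which are both.
\end{KOR}
\begin{proof}
Combine Theorems~\ref{INTROMAIN} and~\ref{INTROFD} with Remark~\ref{REMPROPERTIES}.
\end{proof}

We do not decide whether each individual derivator on $\Posfd$ which is both strong and infinite has an enlargement, or has at most one with these two properties.

The idea of describing $\DD(I)$ by Cartesian objects on a nerve-like replacement of $I$ is that of \cite{Hor17}, which builds on Cisinski \cite{Cis03}. The reductions which we use for (FDer5 left) and (FDer0 right) also come from \cite[Lemmas 4.3--4.4]{Hor17}. Our replacement is a mapping telescope in the sense of Milnor \cite{Mil62}, formed from a subdivision of Segal's unravelled category \cite{Seg68}. The formal contraction used in \cite{Hor17} is replaced by an exhaustion argument (Section~\ref{SECCART}). The enlargement itself is defined as a 2-categorical right Kan extension, as in the comparison lemma for stacks, so that it is the same in the left and in the right case. According to \cite{Hor17}, a first enlargement result for stable derivators is due to Willing \cite{Wil95}.

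\section{Replacing diagrams by telescopic posets}

A diagram category is a full sub-2-category of $\Cat$ which is closed under isomorphisms, contains $\emptyset$, $\cdot$ and $\Delta_1$, and is stable under finite coproducts, fiber products and comma categories. The comma category $I\times_{/J}K$ of $\alpha:I\to J$ and $\beta:K\to J$ has objects $(i,k,\alpha i\to\beta k)$. We write $p$ for any projection to the final category $\cdot$.

\begin{PAR}\label{AXIOMS}
We recall the definitions of \cite[Section 1.3]{Hor15}. A pre-multiderivator is a strict 2-functor from $\Dia$ to multicategories which reverses 1-morphisms. Axiom (Der1) says that $\DD(I\amalg J)\to\DD(I)\times\DD(J)$ is an equivalence and that $\DD(\emptyset)$ is not empty. Axiom (Der2) says that point-wise isomorphisms are isomorphisms.

Let $\DD\to\SSS$ be a strict morphism of pre-multiderivators which both satisfy (Der1--2). We write $\DD(I)_S$ for the fiber over $S\in\SSS(I)$ and $\Hom_f$ for the multimorphisms over $f$. Morphisms over identities are called vertical. The morphism $\DD\to\SSS$ is a {\bf left fibered multiderivator} if the following hold for all $\alpha:I\to J$ in $\Dia$.
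\begin{description}
\item[(FDer0 left)] $\DD(I)\to\SSS(I)$ is an opfibration of multicategories, with push-forward functors $f_\bullet$, and $\alpha^*$ preserves coCartesian morphisms.
\item[(FDer3 left)] $\alpha^*:\DD(J)_S\to\DD(I)_{\alpha^*S}$ has a left adjoint $\alpha_!$.
\item[(FDer4 left)] For $j\in J$, let $\iota:I\times_{/J}j\to I$ and $\mu:\alpha\iota\Rightarrow jp$ be the canonical data. Then $p_!\,\SSS(\mu)_\bullet\,\iota^*\to j^*\alpha_!$ is invertible.
\item[(FDer5 left)] If $\alpha$ is an opfibration and $f$ has arity $\geq1$, then in each slot the morphism
\[ \alpha_!(\alpha^*f)_\bullet(\alpha^*-,\dots,-,\dots,\alpha^*-)\to f_\bullet(-,\dots,\alpha_!-,\dots,-) \]
is invertible.
\end{description}
It is a {\bf right fibered multiderivator} if the following hold instead.
\begin{description}
\item[(FDer0 right)] $\DD(I)\to\SSS(I)$ is a fibration of multicategories, and $\alpha^*$ preserves Cartesian morphisms (with respect to any slot) if $\alpha$ is an opfibration.
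\item[(FDer3--4 right)] The duals of (FDer3--4 left), with right adjoints $\alpha_*$.
\item[(FDer5 right)] For all $f$ of arity $n\geq0$ the following map is bijective:
\[ \Hom_f(X^1,\dots,X^n;\alpha_*Y)\to\Hom_{\alpha^*f}(\alpha^*X^1,\dots,\alpha^*X^n;Y). \]
\end{description}
For $n\geq1$ the last axiom is the one of \cite{Hor15}, written in terms of represented functors. For $n=0$ it is an additional requirement, which follows from (FDer0 left) if that holds.

Fibered derivators are the case in which all morphisms are $1$-ary. There (FDer5) may be omitted from both the hypotheses and the conclusions of this article. Derivators are the case in which moreover $\SSS$ is final. For $S\in\SSS(\cdot)$ the fiber $\DD_S:I\mapsto\DD(I)_{p^*S}$ is a left (resp.\ right) derivator.

A morphism over $\SSS$ is a pseudo-natural transformation which commutes with the projections to $\SSS$ and has vertical constraint cells. A 2-morphism is a vertical modification. A morphism is an equivalence if and only if it is bijective on all sets $\Hom_f$ and essentially surjective on all fibers.
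\end{PAR}

\begin{LEMMA}\label{LEMMABASIC}
\begin{enumerate}
\item An adjunction $\lambda\dashv\alpha$ in $\Dia$ induces adjunctions $\alpha^*\dashv\lambda^*$ in $\DD$ and in $\SSS$, compatibly with the projection. In particular $p^*\dashv i^*$ if $i$ is an initial object.
\item In a left fibered derivator, left Kan extension along an opfibration $K\to J$ commutes with base change along any functor $J'\to J$.
\item In a right fibered derivator, every $\alpha^*$ preserves $1$-ary Cartesian morphisms.
\end{enumerate}
\end{LEMMA}
\begin{proof}
1. This is 2-functoriality.

2. By (Der2) it suffices to treat the inclusion of an object $j$. The inclusion of the fiber $K_j$ into $K\times_{/J}j$ is a right adjoint, so by 1.\ it does not change colimits in $\DD_{j^*S}$. On $K_j$ the transformation $\mu$ is the identity. Now apply (FDer4 left).

3. Evaluation at $i\in I$ is restriction along the opfibration $i\times_{/I}I\to I$, followed by evaluation at an initial object. The latter preserves $1$-ary Cartesian morphisms because it is a right adjoint, compatibly with $\SSS$. Hence $1$-ary Cartesian morphisms are point-wise Cartesian, and the converse follows from (Der2).
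\end{proof}

By part 3, left and right fibered derivators are dual to each other as long as only $1$-ary morphisms and the axioms (FDer0), (FDer3), (FDer4) are involved.

Until the end of Section~\ref{SECENLARGE} we fix an unbounded $g$ and an uncountable $\kappa$ (possibly $\infty$), and we write $\Tel=\Tel^g_\kappa$. All diagrams are in $\Cat_\kappa$. The order of $Z$ is written $\preceq$, whereas $\leq$ and $\max$ between integers have their usual meaning. The map $q(x)=\lceil x/2\rceil$ is monotone from $Z$ to $(\N,\leq)$, and $Z_n=\{x\mid q(x)\leq n\}$ is a sieve. We call the arrows $2n\prec 2n-1$ {\bf backward}. They are the ones collapsed by $q$.

\begin{LEMMA}\label{LEMMATEL}
$\Tel$ is a diagram category, stable under opposites and contained in $\Invpos\cap\Dirpos$. A poset with a strictly monotone map to a member of $\Tel$ is in $\Tel$. For $P,Q\in\Tel$ and functors $P\to I\leftarrow Q$ to an \emph{arbitrary} category, $P\times_IQ$ and $P\times_{/I}Q$ are in $\Tel$.
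\end{LEMMA}
\begin{proof}
Stability under finite coproducts is clear, and strictly monotone maps do not shorten chains. For opposites, compose $\rho$ with $Z^{\op}\to Z$, $x\mapsto x+1$. For products, compose with $\max:Z\times Z\to Z$. This map is monotone in each variable: for consecutive integers $x,x'$ the pair $(\max(x,y),\max(x',y))$ is either $(x,x')$ or $(y,y)$. The preimage of $Z_n$ under it is $Z_n\times Z_n$, and heights add in products. The categories $P\times_IQ$ and $P\times_{/I}Q$ are posets with a strictly monotone map to $P\times Q$.

Finally, all chains through a given element lie in a single $\rho^{-1}(Z_n)$. The maximal length of a chain ending in an element therefore defines a strictly monotone map $P\to\N$, and likewise for $P^{\op}$.
\end{proof}

\begin{PAR}\label{PARN}
The {\bf telescope} of an increasing sequence $P_0\subset P_1\subset\cdots$ of subposets of $P$ is
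\[ T(P_\bullet)=\{(a,x)\in P\times Z\mid a\in P_{q(x)}\}. \]
The projection $\pr_2:T(P_\bullet)\to Z$ is an opfibration.

For a category $I$, let $A(I)$ be the poset of functors $\sigma:F\to I$, where $F\subset(\N,\leq)$ is finite and non-empty. It is ordered by restriction. Let $A_n(I)$ be the subposet defined by $F\subset\{0,\dots,g(n)\}$. We put
\[ N(I)=T(A_\bullet(I)),\qquad \pi_I:N(I)\to I,\quad(\sigma,x)\mapsto\sigma(\max F). \]
On an arrow $(\sigma,x)\leq(\sigma',x')$ the functor $\pi_I$ takes the value $\sigma'(\max F\leq\max F')$. The part of $N(I)$ over $Z_n$ has height at most $g(n)+1$, so $N(I)\in\Tel$.

The functor $\pi_I$ is surjective on objects and natural in $I$, and $N$ preserves coproducts. To lift $\sigma$ to $I\times_{/I}i$ is the same as to give a morphism $\sigma(\max F)\to i$. Hence
\begin{equation}\label{eqslice}
N(I\times_{/I}i)=N(I)\times_I(I\times_{/I}i).
\end{equation}
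\end{PAR}

\begin{DEF}
A functor $\pi:M\to J$ is a {\bf resolution} if $M\in\Tel$ and $\pi$ is the base change of some $\pi_I$ along a functor $J\to I$. It is a {\bf coresolution} if $\pi^{\op}$ is a resolution.
\end{DEF}

Every category has a resolution and a coresolution. By Lemma~\ref{LEMMATEL}, both notions are stable under base change along functors $P\to J$ with $P\in\Tel$, along discrete fibrations, along discrete opfibrations, and along $J\times\Delta_1\to J$.

\section{$\pi$-Cartesian objects on a resolution}\label{SECCART}

\begin{DEF}
Let $\pi:M\to J$ be a functor and $S\in\SSS(J)$. An object $X\in\DD(M)_{\pi^*S}$ is {\bf $\pi$-Cartesian} if it inverts every arrow $m\to m'$ which $\pi$ maps to an identity, that is, if $m^*X\to m'^*X$ is invertible.

We say that $\DD\to\SSS$ has {\bf descent} along $\pi$ if
\[ \pi^*:\Hom_f(X^1,\dots,X^n;Y)\to\Hom_{\pi^*f}(\pi^*X^1,\dots,\pi^*X^n;\pi^*Y) \]
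is always bijective, and if the essential image of $\pi^*:\DD(J)_S\to\DD(M)_{\pi^*S}$ consists of the $\pi$-Cartesian objects, for all $S$.
\end{DEF}

The aim of this section is descent along resolutions. Note that we may only use diagrams in $\Tel$, and only Kan extensions on one side.

\begin{PAR}\label{PARFINAL}
Let $\DD$ be a left derivator with domain $\Tel$ and let $X\in\DD(P)$. We call a map $w:P'\to P$ {\bf $X$-final} if $p_!w^*X\to p_!X$ is invertible. This applies in particular to elements and subposets of $P$. Restrictions of $X$ are again denoted by $X$. With this convention $X$-final maps satisfy two-out-of-three, and we have the following rules.
\begin{enumerate}[(a)]
\item A right adjoint is $X$-final, by Lemma~\ref{LEMMABASIC}, 1.
\item If $w\leq w'$ and $X$ inverts all arrows $w(a)\leq w'(a)$, then $w$ is $X$-final if and only if $w'$ is. Indeed, $w^*X\to w'^*X$ is invertible and compatible with the maps to $p_!X$.
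\item If an inclusion $\iota:P'\subset P$ has a right adjoint $r$ and $X$ inverts all arrows $\iota r(a)\leq a$, then $\iota$ is $X$-final. Indeed, $r$ is $\iota^*X$-final by (a), and $\iota r$ is $X$-final by (b).
\item A map over $B$ between two opfibrations over $B$ is $X$-final if it is so on each fiber. This follows from Lemma~\ref{LEMMABASIC}, 2.\ and (Der2).
\item Let $X$ be defined on a telescope $T(P_\bullet)$, or on its part over some $Z_n$, and suppose that $X$ inverts all arrows $(a,x)\leq(a,x')$. Put $Y=\pr_{2,!}X$. By Lemma~\ref{LEMMABASIC}, 2., the object $Y$ inverts $x\preceq x'$ whenever $P_{q(x)}=P_{q(x')}$, so in particular it inverts the backward arrows. Moreover, the fiber over $x$ is $X$-final if and only if $x$ is $Y$-final.
\end{enumerate}
\end{PAR}

\begin{LEMMA}[left]\label{LEMMAZIGZAG}
\begin{enumerate}
\item If $Y\in\DD(Z_n)$ inverts the backward arrows, then $2n$ is $Y$-final.
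\item If $Y\in\DD(Z)$ inverts the backward arrows and all arrows between elements $\geq2n$, then $2n$ is $Y$-final.
\end{enumerate}
\end{LEMMA}
\begin{proof}
Remove the elements $0,1,\dots,2n-1$ one at a time. When $2k$ is removed, the inclusion of the rest has a left adjoint, given by $2k\mapsto2k+1$, so (a) applies. When $2k-1$ is removed, the inclusion has a right adjoint, given by $2k-1\mapsto2k$, so (c) applies. This proves 1.\ and reduces 2.\ to the case $n=0$, in which $Y$ inverts all arrows.

In that case every element of $Z_k$ is $Y$-final in $Z_k$, by 1.\ and (b). By (d), every section of $\pr_2:T(Z_\bullet)\to Z$ is therefore $\pr_1^*Y$-final. The section $x\mapsto(x,x)$ shows that $\pr_1$ is $Y$-final. The section $x\mapsto(0,x)$ then shows that the constant map $Z\to Z$ with value $0$ is $Y$-final. This means that the composition
\[ p_!p^*\,0^*Y\longrightarrow0^*Y\longrightarrow p_!Y \]
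is invertible. The first morphism has a section because $Z$ is not empty. Hence both morphisms are invertible.
\end{proof}

\begin{LEMMA}[left]\label{LEMMAEXHAUST}
Let $P\in\Tel$ be the union of sieves $P_0\subset P_1\subset\cdots$, let $X\in\DD(P)$ and let $t\in P_0$. If $t$ is $X$-final in every $P_n$, then it is $X$-final in $P$.
\end{LEMMA}
\begin{proof}
The telescope $T=T(P_\bullet)$ is a subposet of $P\times Z$, so it is in $\Tel$. We claim that the counit $\pr_{1,!}\pr_1^*X\to X$ is invertible.

Let $a\in P_n$. The comma category $T\times_{/P}a$ is the telescope of the posets $P_k\cap P_{\leq a}$. These are equal to $P_{\leq a}$ for $k\geq n$, because the $P_k$ are sieves. By (e) and Lemma~\ref{LEMMAZIGZAG}, 2., its fiber over $2n$ is $\pr_1^*X$-final. By (a), so is the element $(a,2n)$. Hence the unit $\pr_1^*X\to\pr_1^*\pr_{1,!}\pr_1^*X$ is invertible at $(a,2n)$. By the triangle identity the counit is invertible at $a$. This proves the claim, and it follows that $\pr_1$ is $X$-final.

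The section $Z\to T$, $x\mapsto(t,x)$, is $\pr_1^*X$-final by the hypothesis and (d). The restriction of $\pr_1^*X$ along it is constant, so $0\in Z$ is final for this restriction by Lemma~\ref{LEMMAZIGZAG}, 2. The composition $\cdot\to Z\to T\to P$ is $t$.
\end{proof}

\begin{PROP}[left]\label{PROPKEY}
Let $\DD$ be a left derivator with domain $\Tel$. Let $\pi:M\to J$ be a resolution of a category with a final object $e$, and let $X\in\DD(M)$ be $\pi$-Cartesian. Then every element of $M$ over $e$ is $X$-final.
\end{PROP}
\begin{proof}
Write $M=N(I)\times_IJ$ for a functor $u:J\to I$. By \eqref{eqslice} we may replace $I$ by $I\times_{/I}u(e)$, so that $o=u(e)$ is final in $I$. The elements of $M$ are triples $(\sigma,x,j)$ with $\sigma:F\to I$ and $\sigma(\max F)=u(j)$. Let $m=(\sigma_0,x_0,e)$ be the given element.

There are infinitely many $n>q(x_0)$ with $g(n)>g(n-1)$. For such an $n$ put $d=g(n)$ and
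\[ M_n=\{(\sigma,x,j)\in M\mid x\in Z_n,\ \text{and }\sigma(d)=o\text{ if }d\in F\}. \]
These sets form an increasing sequence of sieves which contain $m$ and have union $M$. By Lemma~\ref{LEMMAEXHAUST} it suffices to show that $m$ is $X$-final in $M_n$.

The poset $M_n$ is the part over $Z_n$ of a telescope, and $X$ inverts the arrows $(\sigma,x,j)\leq(\sigma,x',j)$ because they lie over $\id_j$. By (e) and Lemma~\ref{LEMMAZIGZAG}, 1., the fiber $C$ of $M_n$ over $2n$ is $X$-final.

Let $C'\subset C$ be the subposet defined by $d\in F$ and $j=e$. For $(\sigma,2n,j)\in C$ let $\sigma^+$ be the unique extension of $\sigma$ to $F\cup\{d\}$ with $\sigma^+(d)=o$. Since $e$ and $o$ are final, the map $(\sigma,2n,j)\mapsto(\sigma^+,2n,e)$ is left adjoint to the inclusion of $C'$. So $C'$ is $X$-final in $C$ by (a). All arrows of $C'$ lie over $\id_e$, and $C'$ has a least element $v$, given by $F=\{d\}$. By (c), $v$ is $X$-final in $C'$, hence in $M_n$.

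Finally, $m$ is connected to $v$ by arrows of $M_n$ lying over $\id_e$. Follow the zigzag from $(\sigma_0,x_0,e)$ to $(\sigma_0,2n,e)$, and then use $(\sigma_0,2n,e)\leq(\sigma_0^+,2n,e)\geq v$. By (b), $m$ is $X$-final in $M_n$.
\end{proof}

\begin{PROP}\label{PROPDESCENT}
A left (resp.\ right) fibered multiderivator with domain $\Dia\supset\Tel$ has descent along every resolution (resp.\ coresolution) $\pi:M\to J$ with $J\in\Dia$.
\end{PROP}
\begin{proof}
Consider the left case. Objects of the form $\pi^*Y$ are $\pi$-Cartesian. Conversely, let $X\in\DD(M)_{\pi^*S}$ be $\pi$-Cartesian, and let $m\in M$ lie over $j$. The functor $M\times_{/J}j\to J\times_{/J}j$ is a resolution of a category with a final object. By (FDer0 left), the object $X'=\SSS(\mu)_\bullet\iota^*X$ of $\DD_{j^*S}(M\times_{/J}j)$ is Cartesian with respect to it. By (FDer4 left), the value at $m$ of the unit $X\to\pi^*\pi_!X$ is the morphism
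\[ (m,\id_j)^*X'\to p_!X'. \]
This is invertible by Proposition~\ref{PROPKEY}, applied to $\DD_{j^*S}$. So the unit is invertible on $\pi$-Cartesian objects.

By the triangle identity, $\pi^*$ maps the counit to an isomorphism. Since $\pi$ is surjective on objects, the counit is invertible by (Der2). This proves descent for objects and vertical morphisms. Multimorphisms over $f$ are vertical morphisms out of $f_\bullet(X^1,\dots,X^n)$, and $\pi^*$ commutes with push-forwards. This settles the left case.

In the right case, the statement on objects and the invertibility of $Y\to\pi_*\pi^*Y$ follow by duality. The statement on multimorphisms is then (FDer5 right).
\end{proof}

\section{Enlargement}\label{SECENLARGE}

\begin{SATZ}\label{MAIN}
Let $\Tel\subset\Dia'\subset\Dia\subset\Cat_\kappa$ be diagram categories, and let $\SSS$ be a pre-multiderivator with domain $\Dia$ satisfying (Der1--2). Restriction from $\Dia$ to $\Dia'$ is a biequivalence between the 2-categories of left (resp.\ right, resp.\ left and right) fibered multiderivators over $\SSS$.

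The enlargement $\EE$ of a left fibered $\DD$ satisfies
\[ \EE(I)_S\simeq\DD(N(I))^{\pi_I\text{-}\cart}_{\pi_I^*S}, \]
the full subcategory of $\pi_I$-Cartesian objects. In the right case the same holds with $N(I^{\op})^{\op}$ in place of $N(I)$.
\end{SATZ}

\begin{proof}
By two-out-of-three we may assume $\Dia'=\Tel$. Let $\DD\to\SSS$ be given with domain $\Tel$.

\medskip
\emph{Construction.} An object $X$ of $\EE(I)$ over $S\in\SSS(I)$ consists of
\begin{itemize}
\item an object $X_u\in\DD(P)_{u^*S}$ for each functor $u:P\to I$ with $P\in\Tel$,
\item a vertical isomorphism $\gamma_{u,w}:w^*X_u\to X_{uw}$ for each such $u$ and each $w:P'\to P$ in $\Tel$,
\end{itemize}
subject to $\gamma_{u,\id}=\id$ and $\gamma_{u,ww'}=\gamma_{uw,w'}\circ w'^*\gamma_{u,w}$. A multimorphism over $f$ is a family of multimorphisms over the $u^*f$ which is compatible with the $\gamma$. We suppress $\gamma$ from the notation, and we put $(\alpha^*X)_u=X_{\alpha u}$.\footnote{A priori $\EE(I)$ lies in a larger universe. The formula in the theorem is strictly functorial in $I$, so the structure can be transported to multicategories of the original size.}

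A natural transformation $\mu:u\Rightarrow v$ between functors $P\to I$ is a functor $\hat\mu:P\times\Delta_1\to I$. Let $e_0,e_1:P\to P\times\Delta_1$ be the two ends. Applying $\DD$ to $e_0\Rightarrow e_1$ gives a morphism
\[ X(\mu):X_u=e_0^*X_{\hat\mu}\longrightarrow e_1^*X_{\hat\mu}=X_v \]
over $\SSS(\mu)$. It is natural with respect to multimorphisms and satisfies $w^*X(\mu)=X(\mu w)$. We have $X(\id)=\id$, because in that case $\hat\mu$ factors through $P$. We have $X(\mu'\mu)=X(\mu')X(\mu)$, as one sees on $P\times\Delta_2$. For a 2-morphism $\nu$ of $\Dia$, let $\EE(\nu)$ have the components $X(\nu u)$. This makes $\EE\to\SSS$ a strict morphism of pre-multiderivators. Morphisms and 2-morphisms over $\SSS$ act on families componentwise, so $\DD\mapsto\EE$ is a 2-functor $R$.

For any $\FF\to\SSS$ with domain $\Dia$, the formula $Y\mapsto(u^*Y)_u$ defines a strict morphism
\[ c:\FF\to R(\FF|_{\Tel}) \]
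over $\SSS$, which is pseudo-natural in $\FF$. The same formula defines a morphism $\DD\to\EE|_{\Tel}$, pseudo-natural in $\DD$. This is an equivalence with inverse $X\mapsto X_{\id}$. We use it to identify $\EE|_{\Tel}$ with $\DD$, so that $u^*X=X_u$.

If $\DD$ is left (resp.\ right) fibered, then $\EE$ has descent along all resolutions (resp.\ coresolutions). This follows from Proposition~\ref{PROPDESCENT} and Lemma~\ref{LEMMADESCENT} below, and it gives the formula in the theorem. We now verify the axioms.

\medskip
(FDer0 left) Given $f$ and objects $X^1,\dots,X^n$ over its sources, choose coCartesian morphisms $(X^1_u,\dots,X^n_u)\to Y_u$ over $u^*f$. Since all $w^*$ preserve coCartesian morphisms, there are unique $\gamma$ for $Y$ which make this family a multimorphism of $\EE(I)$. It is coCartesian, since unique factorizations in the components are compatible with restriction. Such families are preserved by every $\alpha^*$. In the right case the same argument, with Lemma~\ref{LEMMABASIC}, 3., gives $1$-ary Cartesian morphisms which are preserved by every $\alpha^*$.

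\medskip
(Der1--2) A point-wise isomorphism in $\EE(I)$ lies over an isomorphism and has invertible components, by (Der2) for $\SSS$ and $\DD$. This proves (Der2). By descent, $\EE(I)$ is equivalent to the pull-back of the $\pi_I$-Cartesian part of $\DD(N(I))$ along $\SSS(I)\to\SSS(N(I))$. Isomorphisms lift along $\DD(N(I))\to\SSS(N(I))$, and $N$ preserves coproducts. Hence (Der1) follows from (Der1) for $\DD$ and $\SSS$. In the right case use $N(I^{\op})^{\op}$.

\medskip
(FDer3 left) Let $\alpha:I\to J$ and $X\in\EE(I)_{\alpha^*S}$, and choose a resolution $\pi:M\to I$. Lemma~\ref{LEMMAKAN} below provides $Y=(\alpha\pi)_!\pi^*X$. By descent,
\[ \Hom(Y,W)\cong\Hom(\pi^*X,\pi^*\alpha^*W)\cong\Hom(X,\alpha^*W) \]
naturally in $W\in\EE(J)_S$. So $Y=\alpha_!X$.

\medskip
(FDer4 left) We must show that the canonical morphism $\iota^*X\to p^*j^*Y$ is universal among the morphisms $\iota^*X\to p^*V$ over $\SSS(\mu)$, where $V\in\EE(\cdot)_{j^*S}$. By descent this can be checked after restriction along the resolution $M\times_{/J}j\to I\times_{/J}j$. There it is part 2 of Lemma~\ref{LEMMAKAN}.

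\medskip
(FDer5 left) We may now apply Lemma~\ref{LEMMABASIC}, 2.\ to $\EE$. Together with (FDer0 left) and (Der2) it reduces the axiom to the case of a projection $I\to\cdot$. For a resolution $\pi:M\to I$ the morphism $p_!\pi^*\to p_!$ is invertible by descent, and $\pi^*$ commutes with push-forwards. This identifies the morphism in question with the one for $M\to\cdot$, which is invertible by (FDer5 left) for $\DD$.

\medskip
(FDer3--5 right) Axioms (FDer3--4 right) are dual to the above, with $\alpha_*=(\alpha\pi)_*\pi^*$ for a coresolution $\pi$. In the right case, both descent and the universal property of Lemma~\ref{LEMMAKAN} hold for multimorphisms of every arity. The argument for (FDer3) therefore gives (FDer5 right).

\medskip
(FDer0 right) Let $f$ be a multimorphism in $\SSS(J)$ of arity $n\geq1$. To simplify the notation we consider the first slot. Let $X^2,\dots,X^n,Y$ be objects over the other sources and over the target. Choose a coresolution $\pi:M\to J$ and a Cartesian morphism
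\[ \xi':(H',\pi^*X^2,\dots,\pi^*X^n)\to\pi^*Y \]
over $\pi^*f$. Put $H=\pi_*H'$. The composition of $\xi'$ with the counit $\pi^*H\to H'$ descends to a multimorphism $\xi:(H,X^2,\dots,X^n)\to Y$ over $f$. For a list $W$ of objects and a multimorphism $f'$ into the first source of $f$, composition with $\xi$ is the chain of bijections
\begin{align*}
\Hom_{f'}(W;H)&\cong\Hom_{\pi^*f'}(\pi^*W;H')\\
&\cong\Hom_{\pi^*(f\circ_1f')}(\pi^*W,\pi^*X^2,\dots,\pi^*X^n;\pi^*Y)\\
&\cong\Hom_{f\circ_1f'}(W,X^2,\dots,X^n;Y).
\end{align*}
Hence $\xi$ is Cartesian. It remains to show that $\alpha^*\xi$ is Cartesian for every opfibration $\alpha:I\to J$.

Suppose first that $\alpha$ is a discrete opfibration. Let $\pi':M'\to I$ and $\alpha':M'\to M$ be the base changes of $\pi$ and $\alpha$. Then $\pi'$ is a coresolution, and $\alpha'^*\xi'$ is Cartesian by (FDer0 right) for $\DD$. Since $i\times_{/I}M'\cong\alpha(i)\times_{/J}M$ for all $i$, axiom (FDer4 right) gives $\alpha^*\pi_*\cong\pi'_*\alpha'^*$. So $\alpha^*\xi$ arises from $\alpha'^*\xi'$ by the construction above, and it is Cartesian.

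In general, let $\alpha^*H\to H''$ be the comparison with a Cartesian morphism over $\alpha^*f$. We show that it is invertible at each $i\in I$. Put $j=\alpha(i)$. By the discrete case we may replace $\alpha$ by $i\times_{/I}I\to j\times_{/J}J$. Then $i$ and $j$ are initial, and the coCartesian lifts starting at $i$ define a left adjoint $\lambda$ of $\alpha$ with identity unit. By Lemma~\ref{LEMMABASIC}, 1., $\alpha^*$ is then fully faithful on multimorphisms, in $\EE$ as well as in $\SSS$. By the same lemma, vertical morphisms $W\to j^*H$ and $W\to i^*H''$ correspond to multimorphisms
\[ (p^*W,X^2,\dots,X^n)\to Y\qquad\text{and}\qquad(p^*W,\alpha^*X^2,\dots,\alpha^*X^n)\to\alpha^*Y \]
over a fixed multimorphism of $\SSS(J)$ and over its image under $\alpha^*$, respectively. The comparison induces the map $\alpha^*$ between these two sets, which is bijective. So the comparison is invertible at $i$.

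\medskip
\emph{Conclusion.} We have shown that $R$ preserves left fibered and right fibered multiderivators. As $R$ is the same in both cases, it also preserves those which are left and right fibered. We have seen that $R(\DD)|_{\Tel}\simeq\DD$.

Conversely, let $\FF$ be left (resp.\ right) fibered with domain $\Dia$. Both $\FF$ and $R(\FF|_{\Tel})$ have descent along a resolution (resp.\ coresolution) $M\to I$, the former by Proposition~\ref{PROPDESCENT}. Since $c$ is an equivalence on $\Tel$, it is an equivalence at $I$. Hence $R$ and restriction are inverse biequivalences.
\end{proof}

\begin{BEM}\label{REMPROPERTIES}
Let $\DD$ be a derivator with domain $\Tel$ and let $\EE$ be its enlargement.
\begin{enumerate}
\item If $\DD$ is infinite then so is $\EE$, because $N$ preserves arbitrary coproducts.
\item If $\DD$ is strong then so is $\EE$. Indeed, by descent along $N(I)\times\Delta_1\to I\times\Delta_1$, the category $\EE(I\times\Delta_1)$ consists of the objects of $\DD(N(I)\times\Delta_1)$ whose two ends are $\pi_I$-Cartesian.
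\item Local smallness passes from $\DD$ to $\EE$, and so does stability.
\item A morphism of derivators preserves colimits (resp.\ limits) if its restriction to $\Tel$ does, because these can be computed on a resolution (resp.\ coresolution).
\end{enumerate}
\end{BEM}

It remains to prove the two lemmas. We keep the notation $\EE=R(\DD)$.

\begin{LEMMA}\label{LEMMADESCENT}
If $\DD$ has descent along all resolutions (resp.\ coresolutions) of posets in $\Tel$, then $\EE$ has descent along every resolution (resp.\ coresolution) $\pi:M\to J$ with $J\in\Dia$.
\end{LEMMA}
\begin{proof}
For $u:P\to J$ with $P\in\Tel$, let $\pi_u:M\times_JP\to P$ and $\bar u:M\times_JP\to M$ be the projections. By assumption $\DD$ has descent along $\pi_u$.

Let $\xi:(X^1_\pi,\dots,X^n_\pi)\to Y_\pi$ be a multimorphism over $\pi^*f$. A family $(\xi_u)$ over $f$ with $\xi_\pi=\xi$ must satisfy
\[ \pi_u^*\xi_u=\bar u^*\xi. \]
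By descent along $\pi_u$ this equation has a unique solution $\xi_u$, and by uniqueness these solutions are compatible with restriction. For $u=\pi$ we restrict the equation along the diagonal $M\to M\times_JM$ and obtain $\xi_\pi=\xi$. So $\pi^*$ is bijective on multimorphisms over $f$.

Let $V\in\DD(M)_{\pi^*S}$ be $\pi$-Cartesian. Then $\bar u^*V$ is $\pi_u$-Cartesian. Choose $X_u$ over $u^*S$ and a vertical isomorphism $\theta_u:\pi_u^*X_u\cong\bar u^*V$. There is a unique $\gamma_{u,w}$ compatible with $\theta_u$ and $\theta_{uw}$, and uniqueness gives the cocycle condition. So we have an object $X\in\EE(J)_S$. The restriction of $\theta_\pi$ to the diagonal is an isomorphism $X_\pi\cong V$.
\end{proof}

\begin{LEMMA}[left]\label{LEMMAKAN}
Let $\DD$ be left fibered. Let $u:P\to J$ with $P\in\Tel$ and $J\in\Dia$, let $S\in\SSS(J)$, and let $X\in\DD(P)_{u^*S}$. There are $Y\in\EE(J)_S$ and a vertical morphism $\eta:X\to Y_u$ with the following properties.
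\begin{enumerate}
\item For $W\in\EE(J)_S$, the map $\psi\mapsto\psi_u\eta$ is a bijection from the vertical morphisms $Y\to W$ to the vertical morphisms $X\to W_u$.
\item For $j\in J$, the induced morphism $p_!\,\SSS(\mu)_\bullet\,\iota^*X\to Y_j$ is invertible.
\end{enumerate}
In the right case there is dually a morphism $Y_u\to X$. It induces bijections
\[ \Hom_f(W^1,\dots,W^n;Y)\cong\Hom_{u^*f}(W^1_u,\dots,W^n_u;X) \]
for all $f$ with target $S$ and of any arity $n\geq0$.
\end{LEMMA}
\begin{proof}
For $v:Q\to J$ with $Q\in\Tel$, the comma category $K_v=P\times_{/J}Q$ is in $\Tel$. Let $a:K_v\to P$ and $b:K_v\to Q$ be the projections and $\mu_v:ua\Rightarrow vb$ the canonical transformation. Put
\[ Y_v=b_!\,\SSS(\mu_v)_\bullet\,a^*X. \]
There is a morphism $\lambda_v:a^*X\to b^*Y_v$ over $\SSS(\mu_v)$ which is universal among the morphisms $a^*X\to b^*V$ over $\SSS(\mu_v)$. For $t:Q'\to Q$ we have $K_{vt}=K_v\times_QQ'$. Since $b$ is an opfibration, the restriction of $\lambda_v$ to $K_{vt}$ is again universal, by Lemma~\ref{LEMMABASIC}, 2.\ and (FDer0 left). This gives unique isomorphisms $t^*Y_v\cong Y_{vt}$ compatible with the $\lambda$, and hence an object $Y\in\EE(J)_S$.

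Let $\eta$ be the restriction of $\lambda_u$ along the diagonal $P\to K_u$. We claim that
\begin{equation}\label{eqcocone}
\lambda_v=Y(\mu_v)\circ a^*\eta.
\end{equation}
A functor $h:Q\to P\times_{/J}J$ is a triple $(w,v,\nu)$ with $\nu:uw\Rightarrow v$. It defines a section of $K_v\to Q$. Let $\lambda[h]:w^*X\to Y_v$ be the restriction of $\lambda_v$ along this section. By construction,
\[ t^*\lambda[h]=\lambda[ht],\qquad\eta=\lambda[\id,u,\id],\qquad\lambda_v=\lambda[a,vb,\mu_v]. \]
The natural transformation $(w,uw,\id)\Rightarrow(w,v,\nu)$ is a functor $\hat h:Q\times\Delta_1\to P\times_{/J}J$. Naturality of $e_0^*\Rightarrow e_1^*$ with respect to $\lambda[\hat h]$ says that $\lambda[w,v,\nu]=Y(\nu)\circ w^*\eta$. This implies \eqref{eqcocone}.

Part 2 is \eqref{eqcocone} for $v=j$. For part 1, let $\varphi:X\to W_u$ be given. By \eqref{eqcocone}, any $\psi:Y\to W$ with $\psi_u\eta=\varphi$ satisfies
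\[ b^*\psi_v\circ\lambda_v=W(\mu_v)\circ a^*\varphi. \]
This equation has a unique solution $\psi_v$, and by uniqueness the solutions are compatible with restriction. For $v=u$, restriction to the diagonal gives $\psi_u\eta=\varphi$.

In the right case take $K_v=Q\times_{/J}P$, with $\mu_v:vb\Rightarrow ua$, and $Y_v=b_*\SSS(\mu_v)^\bullet a^*X$. The dual of \eqref{eqcocone} holds. By (FDer5 right) for $\DD$, multimorphisms $(W^1_v,\dots,W^n_v)\to Y_v$ over $v^*f$ correspond to multimorphisms $(b^*W^1_v,\dots,b^*W^n_v)\to a^*X$ over $\SSS(\mu_v)\circ b^*v^*f$. Given $\varphi:(W^1_u,\dots,W^n_u)\to X$, let $\psi_v$ correspond to $a^*\varphi\circ(W^1(\mu_v),\dots,W^n(\mu_v))$, and conclude as before.
\end{proof}

\section{Closed diagram categories}

\begin{SATZ}\label{CLASSIFICATION}
Let $\Dia$ be a closed diagram category with $\kappa=\kappa(\Dia)>\aleph_0$.
\begin{enumerate}
\item The 2-categories of derivators with domain $\Dia$ and with domain $\Cat_\kappa$ are biequivalent, compatibly with restriction to $\Tel^g_\kappa$.
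\item For a closed $\Dia'\subset\Dia$, restriction from $\Dia$ to $\Dia'$ is a biequivalence if and only if $\kappa(\Dia')=\kappa$.
\end{enumerate}
Both statements also hold for infinite derivators.
\end{SATZ}
\begin{proof}
1. By Lemma~\ref{LEMMACLOSED} below we have $\Tel^g_\kappa\subset\Dia_\kappa\subset\Cat_\kappa$, and the inclusion $\Dia_\kappa\subset\Dia$ is a biequivalence of 2-categories. The axioms of a derivator are invariant under equivalences of diagrams, so derivators on $\Dia$ and on $\Dia_\kappa$ are the same. Now apply Theorem~\ref{MAIN} and Remark~\ref{REMPROPERTIES}.

2. Sufficiency follows from 1. Suppose that $\lambda=\kappa(\Dia')<\kappa$. By Lemma~\ref{LEMMACLOSED}, $\lambda$ is regular and every category in $\Dia'$ has fewer than $\lambda$ isomorphism classes.

Let $L$ be the complete lattice of ordinals $\leq\lambda$, and let $\EE(I)=\Fun(I,L)$. Let $\EE'(I)$ consist of the functors with values in $[0,\beta]\cup\{\lambda\}$ for some $\beta<\lambda$. These subsets of $L$ are stable under all suprema and infima, so $\EE'$ is a derivator. It agrees with $\EE$ on $\Dia'$. On the discrete category $\lambda\in\Dia$, the functor $\EE'(\lambda)\to\EE'(\cdot)^\lambda$ is not essentially surjective. So $\EE'$ is not equivalent to $\EE$.

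For infinite derivators, let $L$ instead be the Boolean algebra of those subsets $A\subset\lambda$ for which $A$ or its complement has cardinality $<\lambda$. It represents an infinite derivator on $\Dia'$. An infinite enlargement to $\Dia$ would provide $L$ with suprema of all families of size $\lambda$. But the singletons of a subset which is not in $L$ have no supremum.
\end{proof}

\begin{LEMMA}\label{LEMMACLOSED}
Let $\Dia$ be closed and $\kappa=\kappa(\Dia)$.
\begin{enumerate}
\item $\kappa$ is a regular cardinal or $\infty$, and every $I\in\Dia$ has a skeleton in $\Dia_\kappa$.
\item If $\kappa>\aleph_0$, then $\Tel^g_\kappa\subset\Dia$ for every $g$.
\end{enumerate}
\end{LEMMA}
\begin{proof}
$\Dia$ is stable under equalizers, hence under retracts. It is stable under opfibrations as well as fibrations. A discrete category lies in $\Dia$ if and only if it has fewer than $\kappa$ objects.

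1. We may assume $\kappa\neq\infty$. A disjoint union of sets is fibered over its index set, so $\kappa$ is regular. The sets $\Hom_I(i,i')=i\times_{/I}i'$ are in $\Dia$, so they have fewer than $\kappa$ elements.

Next, the poset reflection $P$ of any $J\in\Dia$ has fewer than $\kappa$ elements. Indeed, the diagonal of $P\times P^{\op}$ is an antichain. It is therefore the fiber over $1$ of a monotone map to $\Delta_2$: send the elements strictly below it to $0$, and the remaining elements outside it to $2$. The preimage of the diagonal in $J\times J^{\op}$ is thus in $\Dia$. This preimage has the discrete category on the elements of $P$ as a retract.

We apply this to the twisted arrow category $J$ of $I$, which is opfibered over $I^{\op}\times I$ with the Hom-sets as fibers. There is a morphism $\id_i\to\id_{i'}$ in $J$ if and only if $i'$ is a retract of $i$. A retract is determined up to isomorphism by its idempotent, so each object of $I$ has fewer than $\kappa$ retracts up to isomorphism. By regularity, $I$ has fewer than $\kappa$ isomorphism classes. A skeleton of $I$ is a retract of $I$, and the claim follows.

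2. We first show by induction on $h$ that $\Dia$ contains every poset $P$ of height $h$ with fewer than $\kappa$ elements. The case $h=0$ is clear. Write $\hgt(a)$ for the maximal length of a chain ending in $a$. Let $B\subset P$ be the set of elements with $\hgt=h$, and let $P'=P\setminus B$.

The poset $B^{\triangleleft}$, obtained from $B$ by adjoining a least element, is fibered over $\Delta_1$ with fibers $\cdot$ and $B$. So it is in $\Dia$. Let $Q\to B^{\triangleleft}$ be the opfibration with fiber $P'$ over the least element and fiber $\Delta_1$ over each $b\in B$, where the transition map sends $a\in P'$ to $0$ if $a<b$ and to $1$ otherwise. Then $Q\in\Dia$, and $P$ is isomorphic to the subposet of $Q$ formed by $P'$ and the elements $(b,0)$. This subposet is the equalizer of two monotone maps from $Q$ to a finite chain, namely $2\hgt$ and the map which is $2\hgt$ on $P$ and $2\hgt+1$ elsewhere. Hence $P\in\Dia$.

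In particular $Z\in\Dia$. If $P\in\Tel^g_\kappa$, then $P\times_{/Z}Z$ is opfibered over $Z$ with fibers of finite height, and it has $P$ as a retract.
\end{proof}

\begin{BEM}
The assumption $\kappa>\aleph_0$ is needed. The finite categories whose endomorphisms are all invertible form a closed diagram category. Their category algebras have finite global dimension in characteristic $0$, so the bounded derived categories of finite-dimensional complex representations form a derivator $\EE$ on it. Restrictions and Kan extensions commute with extension of scalars. Hence the objects whose class in $K_0$ comes from rational representations form a subderivator $\EE'$. The two agree on finite posets. For a non-trivial character $\chi$ of $\Z/3$, however, $\EE'(\Z/3)$ contains $\chi\oplus\chi[1]$ but not $\chi$. So it is not idempotent complete, unlike $\EE(\Z/3)$.
\end{BEM}

\section{Posets of finite height}

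Let $\Sp$ be the derivator of spectra. For a ring $A$, let $\DD_A(I)$ be the derived category of $I$-diagrams of $A$-modules. These derivators are stable, strong and infinite (see \cite{Cis03,Gro13}). We put $K=\Q(t_1,t_2,\dots)$, and we let $G\subset K^\times$ be the free abelian group generated by the $t_i$.

\begin{SATZ}\label{FINITEHEIGHT}
\begin{enumerate}
\item There are stable derivators $\BB_0$ and $\BB$ with domain $\Posfd$ which have no enlargement to $\Cat$, not even as left derivators. The first is strong and the second is infinite.
\item There are stable derivators $\DD'$ and $\DD''$ with domain $\Cat$ which have the same restriction to $\Posfd$ as $\DD_K$. The first is strong but not infinite, and the second is infinite but not strong. In particular neither is equivalent to $\DD_K$.
\item There is a non-zero 2-morphism between two colimit-preserving morphisms $\DD_{\Q[G]}\to\DD_K$ whose restriction to $\Posfd$ is zero.
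\end{enumerate}
\end{SATZ}

Stable derivators which are not strong were constructed in a different way by Lagkas-Nikolos \cite{Lag16}.

All three parts rest on the following standard filtration. Let $P$ have height $\leq h$, let $d$ be the inclusion of its set of elements, and let $X$ be an object of $\Sp(P)$ or $\DD_K(P)$. Put $X_0=X$ and define triangles
\begin{equation}\label{eqfiltration}
d_!V_k\to X_k\to X_{k+1}\to d_!V_k[1]\qquad(0\leq k\leq h),
\end{equation}
where $V_k$ agrees with $d^*X_k$ at the elements with $\hgt=k$ and is zero elsewhere. The first morphism is invertible at the elements with $\hgt\leq k$, and $X_{k+1}$ vanishes there, by induction on $k$. Hence $X_{h+1}=0$. There is a dual filtration using $d_*$.

\begin{proof}[Proof of Theorem~\ref{FINITEHEIGHT}, 1]
Say that a spectrum has \emph{width} $\leq b$ if its homotopy vanishes in degrees $<-b$ and its integral homology vanishes in degrees $>b$. This condition is stable under retracts and sums. It is stable under products as well: $H\Z$ has finitely many cells in each dimension, so homology commutes with products which are uniformly bounded below. Cones and fibers raise the width by at most $1$.

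Call $X\in\Sp(P)$ \emph{bounded} if its values have uniformly bounded width. Let $\alpha:P\to P'$ be a map in $\Posfd$. If $X$ is bounded, then so are all terms of \eqref{eqfiltration}. The values of $\alpha_!d_!V_k$ are sums of values of $V_k$, so $\alpha_!X$ is bounded. Dually $\alpha_*X$ is bounded. The bounded objects therefore form a strong stable derivator $\BB_0$ on $\Posfd$.

Let $\Lambda=\Z^{\N}$ be the ring of integer sequences and let $\varepsilon_n\in\Lambda$ be the standard idempotents. Idempotents split in $\Sp(P)$. Let $\BB(P)$ be the full subcategory of those $X$ which admit a unital ring homomorphism $\Lambda\to\End(X)$ such that the image of each $\varepsilon_n$ is bounded. These subcategories contain $\BB_0(P)$. They are stable under $\alpha^*$, $\alpha_!$ and $\alpha_*$, since these functors are additive and preserve boundedness.

Let $P=\coprod_sP_s$ have finite height and let $X_s\in\BB(P_s)$. Suppose that the values of $\varepsilon_nX_s$ have width $\leq b(s,n)$. Choose strictly increasing maps $\tau_s:\N\to\N$ with $\tau_s(n)\geq b(s,n)$, and let a sequence $y\in\Lambda$ act on $X_s$ through $y\circ\tau_s$. For this new action the values of $\varepsilon_mX_s$ have width $\leq m$ for all $s$. So the family $(X_s)$ lies in $\BB(P)$. Hence $\BB$ is an infinite stable derivator.

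We claim that $\Sigma^\infty_+\CP\notin\BB(\cdot)$. An action of $\Lambda$ would induce a ring homomorphism $\chi:\Lambda\to\End(H_2(\CP))=\Z$. Non-negative sequences are sums of four squares, so $\chi$ preserves the order. If $\chi$ killed all $\varepsilon_n$, its value on $(0,1,2,\dots)$ would exceed every integer. So $\chi(\varepsilon_n)=1$ for some $n$. Then $\varepsilon_n$ fixes the generator $x\in H^2(\CP;\Z/2)$, and with it all classes
\[ x^{2^k}=\mathrm{Sq}^{2^k}\cdots\mathrm{Sq}^4\,\mathrm{Sq}^2x. \]
The image of $\varepsilon_n$ is thus not bounded, which proves the claim.

Now let $\EE$ be a left derivator on $\Cat$ whose restriction is equivalent to $\BB$ or to $\BB_0$. Choose finite posets $P_0\subset P_1\subset\cdots$ whose union has the homotopy type of $\CP$. In $\EE$, form the left Kan extension $Y\in\EE(Z)$ of the constant diagram on the sphere spectrum along $T(P_\bullet)\to Z$. Since $Z$ has height $1$, we may regard $Y$ as an object of $\BB(Z)\subset\Sp(Z)$.

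By Lemma~\ref{LEMMABASIC}, 2., the restriction of $Y$ to each arrow of $Z$ is computed on finite posets. So the underlying diagram of $Y$ is $x\mapsto\Sigma^\infty_+|P_{q(x)}|$, with the maps induced by the inclusions. The colimit $p_!Y$ is the cone of the difference of the two evident maps $\bigoplus_{k\geq1}Y_{2k}\to\bigoplus_{k\geq1}Y_{2k-1}$. This is the mapping telescope of the spectra $\Sigma^\infty_+|P_k|$, that is, $\Sigma^\infty_+\CP$. But $p_!Y$ lies in $\BB(\cdot)$, a contradiction.
\end{proof}

For parts 2 and 3 we use the action of derivations on $\DD_K$.

\begin{PAR}\label{PARLEVEL}
Let $\partial_i$ be the derivation $t_i\,\partial/\partial t_i$ of $K$. Let $B_i$ be the left vector space $K^2$ with the right action $(y,y')\cdot c=(yc,\,y'c+y\,\partial_ic)$. Tensoring with the extension of bimodules $0\to K\to B_i\to K\to0$ gives connecting morphisms $\partial_i:X\to X[1]$ for $X\in\DD_K(I)$. They form a 2-morphism between the morphisms of derivators $\id$ and $[1]$. Both of these are equivalences, so $\partial_i$ commutes with $\alpha_!$ and $\alpha_*$ as well as with $\alpha^*$. It commutes with shifts up to sign.

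Say that $X$ has \emph{level} $\leq n$ if all $n$-fold composites $X\to X[n]$ of the $\partial_i$ vanish. The functors $\alpha^*$, $\alpha_!$, $\alpha_*$ and the shifts do not raise the level. Objects over a discrete category have level $\leq1$, because they are isomorphic to complexes with zero differential.

The level is subadditive in triangles $X'\to X\to X''$, by the usual argument for ghost maps (cf.\ \cite{Chr98}). Namely, a composite which vanishes on $X'$ factors on $X$ through $X\to X''$. By naturality it is then killed by any composite which vanishes on $X''$. By \eqref{eqfiltration}, \emph{every object over a poset of height $\leq h$ has level $\leq h+1$}.

Let $z_n:X\to X[n]$ be the composite of $\partial_1,\dots,\partial_n$. Regard $G$ as a category with one object, and let $L\in\DD_K(G)$ be $K$ with $G$ acting by multiplication. We have $\Ext^*(L,L)=H^*(G,K)$. On $L$, the class $\partial_i\in\Hom(G,K)$ is, up to sign, $c\mapsto\partial_ic/c$, which is the $i$-th coordinate function. Hence $z_n$ is non-zero on $L$, and even on the restriction $L_n$ of $L$ to $G_n=\langle t_1,\dots,t_n\rangle$.

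Let $\mathfrak a(I)$ be the class of morphisms $X\to Y$ in $\DD_K(I)$ which factor through $z_n:X\to X[n]$ for \emph{every} $n$. By naturality of $z_n$ this is a two-sided additive ideal. It is preserved by $\alpha^*$, $\alpha_!$ and $\alpha_*$, and it is zero for $I\in\Posfd$.
\end{PAR}

The next construction imitates the standard example of a derived $p$-complete abelian group which is not separated.

\begin{LEMMA}\label{LEMMAPHANTOM}
There is a non-zero morphism $\varphi:L\to C$ in $\mathfrak a(G)$.
\end{LEMMA}
\begin{proof}
For $n\geq1$ choose a triangle $L\xrightarrow{z_n}L[n]\xrightarrow{c_n}C_n\to L[1]$. The morphism $\bigoplus_nL[n]\to\prod_nL[n]$ is invertible, so there is a morphism $z:L\to\bigoplus_nL[n]$ with components $z_n$. Put $C=\bigoplus_nC_n$ and $\varphi=(\bigoplus_nc_n)\circ z$.

Since $c_nz_n=0$, the morphism $\varphi$ does not change if the components of $z$ with $n<m$ are replaced by zero. The remaining components all factor through $z_m$. As the target is a product, the modified $z$ factors through $z_m$. So $\varphi\in\mathfrak a(G)$.

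If $\varphi$ were zero, we would have $z=(\bigoplus_nz_n)\circ\psi$ for some $\psi:L\to\bigoplus_nL$. This $\psi$ is a homomorphism of representations with one-dimensional source, so almost all its components $\psi_n$ vanish. This contradicts $z_n=z_n\psi_n\neq0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{FINITEHEIGHT}, 2--3]
Let $\DD'(I)\subset\DD_K(I)$ be the full subcategory of objects of finite level. By~\ref{PARLEVEL}, $\DD'$ is a stable derivator which agrees with $\DD_K$ on $\Posfd$. An object $X$ over $I\times\Delta_1$ is an extension of $e_{0,*}e_0^*X$ by $e_{1,!}e_1^*X$, so it has finite level if its two ends do. Hence $\DD'$ is strong. The object $L_n$ has level $\leq n+1$, because $H^{n+1}(G_n,K)=0$, but not level $\leq n$. So the family $(L_n)_n$ does not come from $\DD'(\coprod_nG_n)$, and $\DD'$ is not infinite.

Let $\DD''(I)=\DD_K(I)/\mathfrak a(I)$. The functors $\alpha^*$, $\alpha_!$, $\alpha_*$, their adjunctions and the base change isomorphisms pass to the quotient. The ideal of a coproduct of diagrams is the product of the ideals, so $\DD''$ turns all coproducts into products. Axiom (Der2) holds because $\mathfrak a(\cdot)=0$. Thus $\DD''$ is an infinite stable derivator which agrees with $\DD_K$ on $\Posfd$.

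Suppose that $\DD''$ is strong. Lift $\varphi$ and the zero morphism $L\to C$ to objects $\Phi$ and $\Phi_0$ of $\DD_K(G\times\Delta_1)$. Their underlying arrows become isomorphic in $\DD''(G)$. By fullness there is a point-wise invertible morphism $\Phi\to\Phi_0$ in $\DD''(G\times\Delta_1)$. Any representative of it in $\DD_K(G\times\Delta_1)$ is point-wise invertible, hence invertible. This gives $\varphi=0$, contrary to Lemma~\ref{LEMMAPHANTOM}, and proves 2.

For 3., consider the morphisms $\DD_{\Q[G]}\to\DD_K$ given by the derived tensor products $W\mapsto W\otimes_{\Q[G]}L$ and $W\mapsto W\otimes_{\Q[G]}C$. They preserve colimits, and $\varphi$ induces a 2-morphism between them. The functor $W\otimes_{\Q[G]}-$ commutes with $B_i\otimes_K-$, hence with $z_n$ up to sign. So all components of this 2-morphism lie in $\mathfrak a$, and they vanish on $\Posfd$. Over the diagram $G$, its component at the bimodule $W=\Q[G]$ is $\varphi\neq0$.
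\end{proof}

\begin{thebibliography}{99}

\bibitem{Chr98}
J.~D. Christensen.
\newblock Ideals in triangulated categories: phantoms, ghosts and skeleta.
\newblock {\em Adv. Math.}, 136:284--339, 1998.

\bibitem{Cis03}
D.-C. Cisinski.
\newblock Images directes cohomologiques dans les cat\'egories de mod\`eles.
\newblock {\em Ann. Math. Blaise Pascal}, 10:195--244, 2003.

\bibitem{CN08}
D.-C. Cisinski and A.~Neeman.
\newblock Additivity for derivator $K$-theory.
\newblock {\em Adv. Math.}, 217:1381--1475, 2008.

\bibitem{Fra96}
J.~Franke.
\newblock Uniqueness theorems for certain triangulated categories possessing an Adams spectral sequence.
\newblock Preprint, 1996.

\bibitem{Gro13}
M.~Groth.
\newblock Derivators, pointed derivators and stable derivators.
\newblock {\em Algebr. Geom. Topol.}, 13:313--374, 2013.

\bibitem{Hor15}
F.~H\"ormann.
\newblock Fibered multiderivators and (co)homological descent.
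\newblock arXiv:1505.00974, 2015.

\bibitem{Hor17}
F.~H\"ormann.
\newblock Enlargement of (fibered) derivators.
\newblock arXiv:1706.09692, 2017.

\bibitem{Lag16}
I.~Lagkas-Nikolos.
\newblock Levelwise modules over separable monads on stable derivators.
\newblock arXiv:1608.06340, 2016.

\bibitem{Mil62}
J.~Milnor.
\newblock On axiomatic homology theory.
\newblock {\em Pacific J. Math.}, 12:337--341, 1962.

\bibitem{Seg68}
G.~Segal.
\newblock Classifying spaces and spectral sequences.
\newblock {\em Publ. Math. IH\'ES}, 34:105--112, 1968.

\bibitem{Wil95}
J.~Willing.
\newblock Diploma thesis, supervised by J.~Franke, 1995.
\newblock Cited after \cite{Hor17}.

\end{thebibliography}

\end{document}
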